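\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bfa}{{\bf a}}
\newcommand{\del}{\partial}
\newcommand{\ff}{{\rm ff}}
\newcommand{\lf}{{\rm lf}}
\newcommand{\rf}{{\rm rf}}
\newcommand{\sus}{{\rm sus}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\Cd}{\dot C}
\newcommand{\calR}{\mathcal R}
\newcommand{\calT}{\mathcal T}
\newcommand{\calY}{\mathcal Y}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\sfN}{\mathsf N}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title[The $\bfa$-calculus in Euclidean coordinates]{The pseudodifferential calculus for generalized $\mathbb Q$-rank 1 locally symmetric spaces in Euclidean coordinates}
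\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grieser and Hunsicker constructed an algebra of pseudodifferential operators on manifolds whose boundary carries a tower of fibre bundles, and showed that it contains parametrices for its fully elliptic elements. We give a short proof of this theorem and of its consequences for resolvents, the Fredholm property and regularity. A change of variables turns the operators, locally, into ordinary pseudodifferential operators on $\RR^n$ whose symbols are smooth up to the boundary. Composition then follows from one elementary inequality and Taylor's formula. No triple space, pushforward theorem or groupoid is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give a short proof of the three main theorems of Grieser and Hunsicker \cite{GH}. Their setting is a compact manifold $M$ whose boundary fibres twice, $\del M\to B_1\to B_0$. Take coordinates in which $x$ defines the boundary, $y$ comes from $B_0$, $(y,z)$ comes from $B_1$, and $w$ runs along the fibres of $\del M\to B_1$. The interior of $M$ carries the $\bfa$-boundary metrics, which are modelled on
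\[
\frac{dx^2}{x^{2(1+a_1+a_2)}}+\frac{dy^2}{x^{2(a_1+a_2)}}+\frac{dz^2}{x^{2a_2}}+dw^2
\]
for a pair of positive integers $\bfa=(a_1,a_2)$. Their conformal multiples describe the cusps of $\QQ$-rank 1 locally symmetric spaces. The associated spaces of operators $\Psi^m_\bfa(M)$ are defined by Schwartz kernels on a blowup $M^2_z$ of $M^2$, as in the fibred cusp calculus of Mazzeo and Melrose \cite{MM}.

The motivation for a second proof is the composition theorem, on which everything else rests. In \cite{GH} it is obtained from a triple space made by twenty-one blowups of $M^3$. The blowups are reordered to show that three projections are b-fibrations, and then pullback and pushforward theorems are applied. We know of no other proof in this generality. Here we replace all of this by a calculation with scalar symbols in a single chart.

There is much earlier work on avoiding triple spaces. Ammann, Lauter and Nistor \cite{ALN} use Lie groupoids, but their operators are properly supported, which excludes the parametrices wanted here. Lauter, Monthubert and Nistor \cite{LMN} add rapidly decreasing kernels by means of a length function on the groupoid, and Carvalho, C\^ome and Qiao \cite{CCQ} derive Fredholm conditions from local group actions. Krainer \cite{Kr} builds a cusp calculus on manifolds with corners by induction on the codimension, and Debord, Lescure and Rochon \cite{DLR} take a related route for fibred corners. Hintz \cite{Hi} obtains a wide range of algebras from Euclidean charts, with kernels supported near the diagonal and conormal coefficients; he does not treat normal operators.

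Our closest predecessors are the descriptions on $\RR^n$ of the scattering algebra by Melrose \cite{Me}, of the cusp algebra by Melrose and Nistor \cite[Appendix A]{MN}, and of the 1-cusp algebra by Vasy and Zachos \cite{VZ}. The idea of passing to Euclidean coordinates is theirs. Our contribution is to show that one weighted version of these coordinates captures the entire small calculus of \cite{GH}, including smoothness at the front face, decay at the other faces, and the normal operator.

The theorems are as follows; the terms are defined in Section \ref{sec:def}. An operator is \emph{residual} if its kernel is smooth on $M^2$ and vanishes to infinite order at the boundary.

\begin{theorem}\label{th:calc}
Let $M$ be an $\bfa$-manifold. The spaces $\Psi^m_\bfa(M)$, $m\in\RR$, given by conormal distributions on $M^2_z$, satisfy $\Psi^m_\bfa\Psi^{m'}_\bfa\subset\Psi^{m+m'}_\bfa$. In particular $\bigcup_{m\in\ZZ}\Psi^m_\bfa$ is an algebra, and it contains the $\bfa$-differential operators. If $P\in\Psi^m_\bfa$ is fully elliptic, there is $Q\in\Psi^{-m}_\bfa$ such that $I-PQ$ and $I-QP$ are residual.
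\end{theorem}

\begin{theorem}\label{th:res}
Let $\Delta_g$ be the Hodge Laplacian of an $\bfa$-boundary metric $g$, and let $\lambda\in\CC\setminus[0,\infty)$. Then $\Delta_g-\lambda$ is a fully elliptic $\bfa$-differential operator of order $2$. It is invertible, and its inverse belongs to $\Psi^{-2}_\bfa$.
\end{theorem}

\begin{theorem}\label{th:fred}
Let $P\in\Psi^m_\bfa(M)$ be fully elliptic, and let $H^s_\bfa$ denote the Sobolev spaces for the volume density of $x^{2r}g$, where $g$ is an $\bfa$-boundary metric and $r\in\RR$. Then $P:x^\alpha H^{s+m}_\bfa\to x^\alpha H^s_\bfa$ is Fredholm for all $\alpha,s\in\RR$. If $u$ is a tempered distribution and $Pu\in x^\alpha H^s_\bfa$, then $u\in x^\alpha H^{s+m}_\bfa$. The kernel and cokernel consist of smooth sections vanishing to infinite order at $\del M$.
\end{theorem}

The proof starts from the observation that in the coordinates
\[
X=\bigl(x^{-a_1-a_2},\ x^{-a_1-a_2}y,\ x^{-a_2}z,\ w\bigr)
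\]
the vector fields $\del_{X_j}$ are a basis of the $\bfa$-vector fields. Moreover the differences $X-X'$ are projective coordinates on $M^2_z$. So an element of the calculus is locally a Kohn--Nirenberg operator $p(X,D_X)$ with $p$ smooth in $(x,y,z,w)$ up to $x=0$. This smoothness survives composition because translating $X$ by $V$ increases $C^k$ norms at most polynomially in $V$.

We use no result of \cite{GH}, only its definitions. Beyond the textbook facts on symbols and on elliptic operators on closed manifolds, our one analytic input is the Euclidean boundedness theorem stated in Subsection \ref{ss:symb}. The paper \cite{GH} also treats a larger calculus, with expansions at all faces of $M^2_z$. It plays no part in Theorems \ref{th:calc}--\ref{th:fred}, and we make no claim about it.

The paper is arranged as follows. In Section \ref{sec:def} we introduce the coordinates and the double space and identify the two descriptions of the kernels. In Section \ref{sec:comp} we prove the composition theorem. In Section \ref{sec:par} we construct parametrices and deduce the three theorems. The appendix covers any number of fibrations.

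\section{Definitions and preliminary lemmas}\label{sec:def}

\subsection{Double fibrations and Euclidean coordinates}

Let $M$ be a compact $n$-dimensional manifold with boundary, with a boundary defining function $x$ and a collar $[0,1)_x\times\del M$. Let $\phi_2:\del M\to B_1$ and $\phi_1:B_1\to B_0$ be fibre bundles, and let $F$ be the fibre of $\phi_2$. Fix positive integers $a_1,a_2$ and put $a=a_1+a_2$. With these data $M$ is an \emph{$\bfa$-manifold}.

Let $U_1\subset B_1$ be a coordinate ball with coordinates $(y,z)$, where $y$ is lifted from $B_0$, and trivialize $\phi_2$ over $U_1$. Let $W\subset F$ be a coordinate patch with coordinates $w$. We allow $W$ to be a disjoint union of balls, so that any three points of $F$ lie in some $W$.\footnote{If $\dim F=0$ there is no $w$. We then take $W=F$, regard functions on the chart as vector valued, and use matrix symbols whose off-diagonal entries have order $-\infty$.} We call $U=[0,1)\times U_1\times W$ a \emph{boundary chart}. An \emph{interior chart} is a coordinate ball in the interior of $M$.

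The \emph{$\bfa$-vector fields} are the smooth vector fields which in boundary charts are smooth combinations of
\[
x^{1+a}\del_x,\qquad x^a\del_y,\qquad x^{a_2}\del_z,\qquad \del_w .
\]
They are the sections of a bundle ${}^\bfa TM$, and together with $C^\infty(M)$ they generate the \emph{$\bfa$-differential operators}. An \emph{$\bfa$-boundary metric} is a smooth fibre metric on ${}^\bfa TM$. We fix the volume density $\nu$ of such a metric. Everything below applies to operators between vector bundles, using matrix symbols, and we omit the bundles from the notation.

In a boundary chart write $q=(x,q_1,\dots,q_{n-1})=(x,y,z,w)$, a point of $H=[0,\infty)\times\RR^{n-1}$. Let $e_j$ be $a$, $a_2$ or $0$ according as $q_j$ is a component of $y$, $z$ or $w$. The \emph{Euclidean coordinates}
\begin{equation}\label{eq:X}
X_0=x^{-a},\qquad X_j=x^{-e_j}q_j
\end{equation}
identify the interior of $H$ with $\{X_0>0\}\subset\RR^n$. We have
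\begin{equation}\label{eq:frame}
\del_{X_0}=-\frac{x^a}{a}\Bigl(x\del_x+\sum_j e_jq_j\del_{q_j}\Bigr),\qquad \del_{X_j}=x^{e_j}\del_{q_j}.
\end{equation}
Since $e_j\le a$, these vector fields are a frame of ${}^\bfa TM$ up to the boundary. In particular $\nu/|dX|$ is smooth and positive there.

For $V\in\RR^n$ let $q_V$ be the point with Euclidean coordinates $X-V$. Explicitly,
\begin{equation}\label{eq:trans}
q_V=\Bigl(\ell^{-1/a}x,\ \bigl(\ell^{-e_j/a}(q_j-x^{e_j}V_j)\bigr)_j\Bigr),\qquad \ell=1-x^aV_0 .
\end{equation}
This formula is smooth wherever $\ell>0$, including $x=0$, where it gives $q_V=(0,y,z,w-V_w)$. In an interior chart we put $X=q$ and $q_V=q-V$. All local statements below are classical in that case, so we prove them only in boundary charts. We write $\jb V=(1+|V|^2)^{1/2}$.

\begin{lemma}\label{lem:trans}
Let $f\in C^\infty(H)$ be supported in a compact set $L$. Then $f(q_V)$, extended by zero to $\ell\le0$, is smooth on $H\times\RR^n$, and for $q$ in a compact set
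\[
|\del_{q,V}^\beta f(q_V)|\le C\jb V^{C}\|f\|_{C^{|\beta|}},
\]
with $C$ depending only on $\beta$ and the two compact sets.
\end{lemma}

\begin{proof}
If $q_V\in L$ then $x^a/\ell\le C$. Hence
\[
1=\ell+x^aV_0\le \ell\,(1+C|V_0|),
\]
so $\ell^{-1}\le 1+C|V_0|$. It follows that $f(q_V)$ vanishes near $\{\ell\le0\}$. By \eqref{eq:trans} every derivative of $q_V$ is a polynomial in $q$, $V$ and $\ell^{-1/a}$, and the chain rule gives the estimate.
\end{proof}

\subsection{Flat functions and symbols}\label{ss:symb}

A smooth function is \emph{flat} at a boundary face if it vanishes there to infinite order. We write $\Cd^\infty$ for the functions flat at all faces. The dual of $\Cd^\infty(M)$ is the space $\Cd^{-\infty}(M)$ of tempered distributions. We will use the following consequence of the chain rule several times.

\begin{itemize}
\item[$(*)$] Suppose a region carries two coordinate systems and a bounded positive function $\rho$, and each derivative of either transition map is $O(\rho^{-C})$ for some $C$. Then the property that all derivatives of a function are $O(\rho^\infty)$ is the same in both systems.
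\end{itemize}

For example, $|X|$ is comparable to $x^{-a}$ on compact subsets of $H$. So a compactly supported function on $H$ is flat if and only if it is a Schwartz function of $X$. The same holds on $H\times H$, with $\rho=xx'$.

Let $S^m$ be the space of $p(q,\xi)\in C^\infty(H\times\RR^n)$ which vanish for $q$ outside a compact set and are classical symbols of order $m$ in $\xi$, uniformly with all $q$-derivatives up to $x=0$. Put
\[
k(q,V)=(2\pi)^{-n}\int e^{iV\cdot\xi}p(q,\xi)\,d\xi,\qquad \Op(p)u(q)=\int k(q,V)\,u(q_V)\,dV .
\]
The distributions $k$ arising in this way are those with compact support in $q$ which are classical conormal of order $m$ at $V=0$, smoothly in $q$, and have all $(q,V)$-derivatives $O(\jb V^{-\infty})$ as $V\to\infty$.

In Euclidean coordinates $\Op(p)$ is the usual operator $p(X,D_X)$, with $p$ extended by zero. The vector fields \eqref{eq:frame} are smooth on $H$, so
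\begin{equation}\label{eq:unif}
|\del_X^\beta\del_\xi^\gamma p|\le C_{\beta\gamma}\jb\xi^{m-|\gamma|}\qquad\text{on }\RR^n\times\RR^n .
\end{equation}
The result we import is \cite[Theorems 18.1.6 and 18.1.13]{Ho}:

\begin{itemize}
\item[(E)] If $p$ satisfies \eqref{eq:unif}, then $p(X,D_X)$ is continuous on Schwartz space and bounded from $H^s(\RR^n)$ to $H^{s-m}(\RR^n)$ for every real $s$, with norm controlled by finitely many of the $C_{\beta\gamma}$.
\end{itemize}

\subsection{Quasihomogeneous blowups and the double space}

Let $(x,\sigma,t)$ be coordinates on a manifold with boundary $\{x=0\}$, where $\sigma$ and $t$ are vectors. To blow up the boundary of $\{\sigma=0\}$ to order $c$ is to introduce the polar coordinates
\[
x=r\omega_0,\qquad \sigma=r^c\omega',\qquad \omega_0^{2c}+|\omega'|^2=1,\quad r,\omega_0\ge0 .
\]
The new face is $r=0$ and the old face is $\omega_0=0$. A change of coordinates preserving $\{x=0\}$ and $\{\sigma=0\}$ multiplies $x$ by a positive function and $\sigma$ by an invertible matrix. It therefore lifts to a diffeomorphism, and the construction is invariant.

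\begin{lemma}\label{lem:blow}
Let $f(x,\sigma,t)$ be smooth for $x>0$ and have bounded support.
\begin{enumerate}
\item[(a)] The lift of $f$ is smooth and flat at both faces if and only if $f$ is smooth and flat at $x=0$.
\item[(b)] The lift of $f$ is smooth and flat at the old face if and only if $f(x,x^cv,t)$ is smooth up to $x=0$ and all its $(x,v,t)$-derivatives are $O(\jb v^{-\infty})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v=\sigma/x^c$. Where $v$ is bounded, $(x,v,t)$ are coordinates on the blowup. The rest is covered by the regions where $|v_i|\ge1$ and all $|v_j|\le2|v_i|$. There the coordinates are
\[
r_i=|\sigma_i|^{1/c}=x|v_i|^{1/c},\qquad \rho=x/r_i=|v_i|^{-1/c},\qquad v_j/v_i\ \ (j\ne i),\qquad t .
\]
The old face is $\rho=0$, and $\rho^{-c}$ is comparable to $\jb v$. For (b), apply $(*)$ with this $\rho$ to these coordinates and $(x,v,t)$. For (a), apply $(*)$ with the function $x=r_i\rho$ to the coordinates on the blowup and $(x,\sigma,t)$.
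\end{proof}

The double space is built in three steps. First blow up the corner $(\del M)^2\subset M^2$ in the ordinary way. The resulting space $M^2_x$ has a front face and two other faces $\lf,\rf$. Away from $\lf$ and $\rf$, the functions $x$, $x'/x$, $q_j$, $q_j'$ are coordinates. Next consider the lifts of the fibre diagonals in the collar,
\[
\Delta_y=\{x=x',\ y=y'\},\qquad \Delta_z=\{x=x',\ y=y',\ z=z'\}.
\]
Blowing up the boundary of $\Delta_y$ to order $a_1$ gives $M^2_y$. Blowing up the boundary of $\Delta_z$ in $M^2_y$ to order $a_2$ gives $M^2_z$. We denote the last front face by $\ff_z$ and the lifted diagonal by $\Delta$, and we call the other four faces the \emph{side faces}.

Lemma \ref{lem:blow}(a) also holds for the corner blowup, by $(*)$ with $\rho=xx'$. Hence
\begin{equation}\label{eq:flat}
\Cd^\infty(M^2_z)=\Cd^\infty(M^2).
\end{equation}

\subsection{The small calculus and its local symbols}

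\begin{definition}
The space $\Psi^m_\bfa=\Psi^m_\bfa(M)$ consists of the operators $Pu(q)=\int K(q,q')u(q')\,\nu(q')$ for which $K$ lifts to $M^2_z$ to be classical conormal of order $m$ at $\Delta$, smoothly up to $\ff_z$, and flat at the side faces.
\end{definition}

This is the small calculus of \cite{GH}, with half-densities trivialized by $\nu^{1/2}$. It is a $C^\infty(M)$-bimodule. It is closed under adjoints because the construction of $M^2_z$ is symmetric. It is invariant under conjugation by $x^\alpha$, because $(x'/x)^\alpha$ is smooth except for power singularities at $\lf$ and $\rf$. By \eqref{eq:flat}, the space of residual operators is $\calR=\bigcap_j x^j\Psi^{-\infty}_\bfa$.

\begin{proposition}\label{prop:local}
Let $U$ be a chart and let $P$ have kernel supported in a compact subset of $U\times U$. Then $P\in\Psi^m_\bfa$ if and only if $P=\Op(p)$ for some $p\in S^m$.
\end{proposition}

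\begin{proof}
We absorb the smooth positive factor $\nu/|dX'|$ into $K$, so that $k(q,V)=K(q,q_V)$. Write $V=X-X'=(v,V_w)$, where $v$ collects the components belonging to $x,y,z$. The functions
\[
\sigma_0=x^aV_0=1-(x/x')^a,\qquad \sigma_j=x^{e_j}V_j=q_j-(x/x')^{e_j}q'_j ,
\]
together with $q$, are coordinates on $M^2_x\setminus(\lf\cup\rf)$ over $U\times U$. In them
\[
\Delta_y=\{\sigma_0=\sigma_y=0\},\qquad\Delta_z=\{\sigma_0=\sigma_y=\sigma_z=0\}.
\]
The next blowup divides $\sigma_0$ and $\sigma_y$ by $x^{a_1}$. Hence $(q,S,V_w)$, with $S=x^{a_2}v$, are coordinates on $M^2_y$ away from the older faces, and $\Delta_z=\{S=0\}$. The last blowup divides $S$ by $x^{a_2}$. So $(q,V)$ are coordinates on $M^2_z$ away from the side faces, and $\Delta=\{V=0\}$.

Let $\theta\in C_c^\infty(-\frac12,\frac12)$ equal $1$ near $0$. For $\theta(|V|)K$ the two conditions in the proposition now say the same thing. Subtracting this term, we may assume that $K$ is smooth in the interior. We must show that $K$ is smooth on $M^2_z$ and flat at the side faces if and only if
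\begin{equation}\label{eq:rapid}
k\text{ is smooth up to $x=0$, with all $(q,V)$-derivatives }O(\jb V^{-\infty}).
\end{equation}
The function $\theta(|S|)$ is smooth on $M^2_y$ over $U\times U$, and its $(q,V)$-derivatives grow at most polynomially in $V$. Multiplication by it preserves both conditions, so we may treat $\theta(|S|)K$ and $(1-\theta(|S|))K$ separately.

The first piece is supported in a compact part of the coordinate patch $(q,S,V_w)$ of $M^2_y$. For it the equivalence is Lemma \ref{lem:blow}(b), with $\sigma=S$ and $c=a_2$.

The second piece vanishes near $\ff_z$. By \eqref{eq:flat}, the condition on $M^2_z$ says that it is flat on $M^2$, that is, Schwartz in $(X,X')$, or equivalently in $(X,V)$. By $(*)$, this says that all its $(q,V)$-derivatives are $O((x/\jb V)^\infty)$. That is the same as \eqref{eq:rapid}, since $|V|\ge C^{-1}x^{-a_2}$ on its support.
\end{proof}

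Two consequences are immediate. First, $\chi\Op(p)\chi'\in\Psi^m_\bfa$ for all $p\in S^m$ and $\chi,\chi'\in C_c^\infty(U)$. Indeed, by Lemma \ref{lem:trans} the kernel $\chi(q)k(q,V)\chi'(q_V)$ again comes from a symbol in $S^m$. Second, by \eqref{eq:frame} the $\bfa$-differential operators are locally the operators with polynomial symbols, so they belong to the calculus.

The next lemma reduces global statements to one chart.

\begin{lemma}\label{lem:part}
There are finitely many real $\chi_i\in C^\infty(M)$ with $\sum\chi_i^2=1$, and a reflexive relation $\sim$ on the indices, such that:
\begin{enumerate}
\item[(a)] if $i\not\sim j$, then $\chi_iP\chi_j\in\calR$ for every $P\in\Psi^m_\bfa$;
\item[(b)] if $i\sim j\sim l$, then one chart contains the supports of $\chi_i$, $\chi_j$ and $\chi_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma\subset M^2$ be the image of $\Delta\cup\ff_z$. It is the closed equivalence relation whose classes are the interior points and the fibres of $\phi_2$. Write $i\sim j$ if $\supp\chi_i\times\supp\chi_j$ meets $\Gamma$. Then (a) follows from \eqref{eq:flat}.

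Suppose (b) failed for partitions with arbitrarily small supports. By compactness, a sequence of offending triples of supports would shrink to three equivalent points. But any three equivalent points lie in one chart, and charts are open.
\end{proof}

Thus, modulo $\calR$, every $P\in\Psi^m_\bfa$ is the finite sum
\begin{equation}\label{eq:dec}
\sum_{i\sim j}\chi_i^2P\chi_j^2=\sum_{i\sim j}\Op(p_{ij}),\qquad p_{ij}\in S^m,
\end{equation}
where each term is quantized in its own chart.

\subsection{The principal symbol and the normal operator}

If $P=\Op(p)$ in a chart, its ordinary principal symbol at the covector $\xi\cdot dX$ is the leading term of $p(q,\xi)$. So the principal symbol of any $P\in\Psi^m_\bfa$ extends to a smooth homogeneous function ${}^\bfa\sigma_m(P)$ on ${}^\bfa T^*M\setminus0$.

Over $U_1\subset B_1$, the interior of $\ff_z$ is parametrized by $b=(y,z)\in U_1$, the vector $v$, and two points of the fibre $F_b$. In \cite{GH} the variables
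\[
\calT=\frac{x-x'}{x^{1+a}},\qquad \calY=\frac{y-y'}{x^a},\qquad \calZ=\frac{z-z'}{x^{a_2}}
\]
are used in place of $v$; on $\ff_z$ they are linear fibre coordinates on a vector bundle $\sfN\to B_1$. Letting $x\to0$ in $V=X-X'$ gives $v=(-a\calT,\ \calY-ay\calT,\ \calZ)$. So $v$ is a linear fibre coordinate on the same bundle.

Let $\Psi^m_\sus$ be the space of smooth families $(A_b)_{b\in B_1}$ of translation invariant operators on $\sfN_b\times F_b$ whose convolution kernels are classical conormal of order $m$ at $\{v=0,\ w=w'\}$ and Schwartz at infinity.

\begin{definition}
The \emph{normal operator} $N(P)\in\Psi^m_\sus$ of $P\in\Psi^m_\bfa$ is the family whose convolution kernel is the restriction of $K\nu$ to $\ff_z$. The operator $P$ is \emph{elliptic} if ${}^\bfa\sigma_m(P)$ is invertible. It is \emph{fully elliptic} if in addition $N(P)$ has an inverse in $\Psi^{-m}_\sus$.
\end{definition}

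If $P=\Op(p)$ in a boundary chart, then $N(P)_b$ is the operator with the $v$-independent symbol $p(0,b,w,\xi)$. Also $N(\chi P\chi')=\chi|_{\del M}\,N(P)\,\chi'|_{\del M}$ for $\chi,\chi'\in C^\infty(M)$. Conjugation by $x^\alpha$ changes neither ${}^\bfa\sigma_m$ nor $N$, since $x'/x=1$ on $\Delta\cup\ff_z$.

\begin{lemma}\label{lem:exact}
\begin{enumerate}
\item[(a)] The map ${}^\bfa\sigma_m$ is onto the smooth functions homogeneous of degree $m$, with kernel $\Psi^{m-1}_\bfa$.
\item[(b)] The map $N:\Psi^m_\bfa\to\Psi^m_\sus$ is onto, with kernel $x\Psi^m_\bfa$.
\item[(c)] Every sequence $P_j\in\Psi^{m-j}_\bfa$, and every sequence $P_j\in x^j\Psi^{-\infty}_\bfa$, has an asymptotic sum.
\end{enumerate}
\end{lemma}

\begin{proof}
Decompose the operators as in \eqref{eq:dec}. An element $A\in\Psi^m_\sus$ acts within the fibres of $\phi_2$, so it is likewise the sum of the terms $\chi_i^2A\chi_j^2$ with $i\sim j$. Each of these has a classical symbol $p(b,w,\xi)$ in a boundary chart.

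For local symbols, (a) is clear. Part (b) says that a symbol extends from $x=0$, and is divisible by $x$ if it vanishes there. Part (c) is the usual asymptotic summation of symbols \cite[Proposition 18.1.3]{Ho} in the first case and Borel's lemma in $x$ in the second. To return to $M$, quantize each symbol so obtained, multiply on both sides by a cutoff in the chart equal to $1$ on $\supp\chi_i\cup\supp\chi_j$, and add.
\end{proof}

\section{Composition and action on distributions}\label{sec:comp}

\subsection{Composition in a chart}

The following is the classical Taylor expansion argument for composing symbols. Formula \eqref{eq:comp} is the one familiar from Connes' calculus for actions of $\RR^n$ \cite{Co}. Lemma \ref{lem:trans} makes the argument work up to the boundary.

\begin{proposition}\label{prop:comp}
Let $p\in S^m$ have kernel $k$, and let $p'\in S^{m'}$. Then $\Op(p)\Op(p')=\Op(p'')$, where
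\begin{equation}\label{eq:comp}
p''(q,\xi)=\int e^{-iV\cdot\xi}\,k(q,V)\,p'(q_V,\xi)\,dV .
\end{equation}
Moreover $p''\in S^{m+m'}$ and $p''\sim\sum_\gamma\frac1{\gamma!}D_\xi^\gamma p\ \del_X^\gamma p'$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:trans}, for $q$ in a compact set the function $f(q,V,\xi)=p'(q_V,\xi)$ is smooth and satisfies
\begin{equation}\label{eq:f}
|\del^\beta_{q,V}\del_\xi^\delta f|\le C_{\beta\delta}\jb V^{C_\beta}\jb\xi^{m'-|\delta|}.
\end{equation}
Since $k(q,\cdot)$ is a compactly supported distribution plus a Schwartz function, \eqref{eq:comp} defines a smooth function on $H\times\RR^n$ with compact support in $q$. For Schwartz $u$ and $x>0$,
\[
\Op(p')u(X-V)=(2\pi)^{-n}\int e^{i(X-V)\cdot\xi}f(q,V,\xi)\,\hat u(\xi)\,d\xi .
\]
Pairing with $k(q,\cdot)$ gives $\Op(p)\Op(p')=\Op(p'')$.

Taylor's formula in $V$ gives
\[
f=\sum_{|\gamma|<J}\frac{(-V)^\gamma}{\gamma!}\,\del_X^\gamma p'(q,\xi)+\sum_{|\gamma|=J}V^\gamma f_\gamma(q,V,\xi).
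\]
Each $f_\gamma$ is an average of $V$-derivatives of $f$ over the segment from $0$ to $V$, so it also satisfies \eqref{eq:f}. The first sum contributes to \eqref{eq:comp} the terms $\frac1{\gamma!}D_\xi^\gamma p\,\del_X^\gamma p'$. These lie in $S^{m+m'-|\gamma|}$, because the vector fields $\del_{X_j}$ are smooth on $H$. The remainder is
\[
\sum_{|\gamma|=J}\int e^{-iV\cdot\xi}\,V^\gamma k(q,V)\,f_\gamma(q,V,\xi)\,dV .
\]
Given $L\ge0$ in $\ZZ$, take $J>m+n+L$. Then $V^\gamma k$ is the inverse Fourier transform of a symbol of order $m-J<-n-L$. So it and its $q$-derivatives have $L$ continuous $V$-derivatives, all $O(\jb V^{-\infty})$. This decay absorbs the growth in \eqref{eq:f}. Integrating by parts $L$ times in $V$, we find that the remainder and all its $(q,\xi)$-derivatives are $O(\jb\xi^{m'-L})$, uniformly up to $x=0$. As $L$ is arbitrary, $p''$ lies in $S^{m+m'}$ and has the stated expansion.
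\end{proof}

\subsection{Composition on $M$}

By \eqref{eq:dec} and (E), every $P\in\Psi^m_\bfa$ acts continuously on $\Cd^\infty(M)$. So does $P^*$, and by duality $P$ acts on $\Cd^{-\infty}(M)$.

It follows that $\calR$ is a two-sided ideal. For $R\in\calR$, the kernel of $PR$ is obtained by applying $P$ to $K_R(\cdot,q')$. This is a family in $\Cd^\infty(M)$ which is smooth in $q'$ and flat at $q'\in\del M$. Hence $PR\in\calR$, and $RP=(P^*R^*)^*\in\calR$.

\begin{theorem}\label{th:comp}
If $P\in\Psi^m_\bfa$ and $Q\in\Psi^{m'}_\bfa$, then $PQ\in\Psi^{m+m'}_\bfa$, and
\[
{}^\bfa\sigma_{m+m'}(PQ)={}^\bfa\sigma_m(P)\,{}^\bfa\sigma_{m'}(Q),\qquad N(PQ)=N(P)N(Q).
\]
\end{theorem}

\begin{proof}
Since $PQ=\sum_{i,j,l}(\chi_i^2P\chi_j)(\chi_jQ\chi_l^2)$, it suffices to prove the assertions for each of these products. Unless $i\sim j\sim l$, one factor is residual. Then so is the product, and both sides of both identities vanish.

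If $i\sim j\sim l$, both factors have kernels compactly supported in one chart. Propositions \ref{prop:local} and \ref{prop:comp} show that the product lies in $\Psi^{m+m'}_\bfa$ and has the stated principal symbol. At $x=0$ we have $q_V=(0,b,w-V_w)$. There \eqref{eq:comp} is the formula for the composition of the Euclidean operators with symbols $p(0,b,w,\xi)$ and $p'(0,b,w,\xi)$, which are the two normal operators.
\end{proof}

By invariance under conjugation, we also have $x^j\Psi^m_\bfa\cdot x^l\Psi^{m'}_\bfa\subset x^{j+l}\Psi^{m+m'}_\bfa$.

\section{Parametrices and proofs of the main theorems}\label{sec:par}

The arguments of this section are the customary ones, as in \cite{MM} and \cite{GH}. We include them so that the proof is complete.

\begin{theorem}\label{th:par}
Let $P\in\Psi^m_\bfa$ be elliptic. Then there is $Q_1\in\Psi^{-m}_\bfa$ with $I-PQ_1\in\Psi^{-\infty}_\bfa$. If $P$ is fully elliptic, there is $Q\in\Psi^{-m}_\bfa$ with $I-PQ\in\calR$ and $I-QP\in\calR$.
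\end{theorem}

\begin{proof}
We use Lemma \ref{lem:exact} and Theorem \ref{th:comp} throughout. Choose $Q_0\in\Psi^{-m}_\bfa$ with principal symbol ${}^\bfa\sigma_m(P)^{-1}$. Then $R_0=I-PQ_0\in\Psi^{-1}_\bfa$, and we take $Q_1\sim Q_0\sum_{j\ge0}R_0^j$.

If $P$ is fully elliptic, choose $Q_2\in\Psi^{-m}_\bfa$ with $N(Q_2)=N(P)^{-1}$, so that $I-PQ_2\in x\Psi^0_\bfa$. Put $Q_3=Q_1+Q_2(I-PQ_1)$. Then
\[
R_3=I-PQ_3=(I-PQ_2)(I-PQ_1)\in x\Psi^{-\infty}_\bfa .
\]
Let $T$ be an asymptotic sum of the operators $R_3^j\in x^j\Psi^{-\infty}_\bfa$, $j\ge1$, and put $Q=Q_3(I+T)$. Then $I-PQ\in\bigcap_jx^j\Psi^{-\infty}_\bfa=\calR$.

The same construction on the other side gives $Q'$ with $I-Q'P\in\calR$. Modulo the ideal $\calR$ we have $Q'\equiv Q'PQ\equiv Q$, so $I-QP\in\calR$.
\end{proof}

To verify full ellipticity we use the Fourier transform in $v$. It turns $A\in\Psi^m_\sus$ into a family $\hat A(b,\mu)$ of pseudodifferential operators on $F_b$, where $\mu\in\sfN_b^*$, and it turns composition into pointwise composition.

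\begin{lemma}\label{lem:full}
Let $P\in\Psi^m_\bfa$ be elliptic and put $A=N(P)$. Suppose that $\hat A(b,\mu):H^{s+m}(F_b)\to H^s(F_b)$ is invertible for all $b$, $\mu$ and $s$. Then $P$ is fully elliptic.
\end{lemma}

\begin{proof}
We work locally in $b$. Call a family of operators between two Sobolev spaces on $F$ \emph{tempered} if it is smooth in $(b,\mu)$ and each derivative has norm growing at most polynomially in $\mu$. Write $\xi=(\mu,\eta)$. Each $(b,\mu)$-derivative of a local symbol $p(b,w,\mu,\eta)$ of order $m$ is a symbol of order $m$ in $\eta$, with seminorms polynomially bounded in $\mu$. So by (E) the transform of any element of $\Psi^m_\sus$ is tempered from $H^{s+m}$ to $H^s$. The transforms of the elements of $\Psi^{-\infty}_\sus$ are exactly the families which, with all derivatives, decrease rapidly in $\mu$ as maps $H^{-s}\to H^s$ for every $s$.

Take $Q_1$ from Theorem \ref{th:par}, and put $B=N(Q_1)$ and $R=I-AB\in\Psi^{-\infty}_\sus$. The family $\hat A^{-1}$ is smooth, and for large $\mu$ it equals $\hat B(I-\hat R)^{-1}$. Hence it is polynomially bounded. The identity $\del(\hat A^{-1})=-\hat A^{-1}(\del\hat A)\hat A^{-1}$ shows that it is tempered. Therefore $\hat A^{-1}-\hat B=\hat A^{-1}\hat R$ is the transform of an element of $\Psi^{-\infty}_\sus$, and $A^{-1}\in\Psi^{-m}_\sus$.
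\end{proof}

\subsection{Sobolev spaces}

For each $i$ fix a chart containing $\supp\chi_i$. Let $H^s_\bfa(M)$ be the space of tempered distributions $u$ for which each $\chi_iu$ lies in $H^s(\RR^n)$ in Euclidean coordinates, with $\|u\|^2=\sum_i\|\chi_iu\|^2_{H^s}$. Then $H^0_\bfa(M)=L^2(M,\nu)$, and smooth functions with compact support in the interior are dense.

The choice of charts does not matter. Let $\chi$ have compact support in the intersection of two charts with Euclidean coordinates $X$ and $\tilde X$. Consider the map taking $f(X)$ to $\chi f$, written as a function of $\tilde X$. It is bounded on $H^s(\RR^n)$ for integers $s\ge0$, because $\del_X$ and $\del_{\tilde X}$ are both frames of ${}^\bfa TM$. Its adjoint is a map of the same kind. By duality and interpolation it is bounded for all real $s$.

\begin{lemma}\label{lem:sob}
Every $P\in\Psi^m_\bfa$ is bounded from $x^\alpha H^{s+m}_\bfa(M)$ to $x^\alpha H^s_\bfa(M)$. Residual operators map $\Cd^{-\infty}(M)$ to $\Cd^\infty(M)$ and are compact between any two of these spaces.
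\end{lemma}

\begin{proof}
A kernel in $\Cd^\infty(M^2)$ maps tempered distributions into $\Cd^\infty(M)$, and bounded sets to bounded sets. Bounded subsets of $\Cd^\infty(M)$ are relatively compact by the Arzel\`a--Ascoli theorem. This proves the second statement. For the first, conjugate by $x^\alpha$ to reduce to $\alpha=0$, and apply (E) to each term of \eqref{eq:dec}.
\end{proof}

In \cite{GH} the Sobolev norm is $\|Gu\|_{L^2}$, where $G\in\Psi^s_\bfa$ has an inverse in $\Psi^{-s}_\bfa$. Lemma \ref{lem:sob}, applied to $G$ and $G^{-1}$, shows that this norm is equivalent to ours. The volume density of $x^{2r}g$ is a smooth positive multiple of $x^{nr}\nu$, so the Sobolev spaces in Theorem \ref{th:fred} are the spaces $x^{-nr/2}H^s_\bfa(M)$.

\subsection{Proofs of Theorems \ref{th:calc}, \ref{th:res} and \ref{th:fred}}

\begin{proof}[Proof of Theorem \ref{th:calc}]
The $\bfa$-differential operators belong to the calculus by Proposition \ref{prop:local}. The other assertions are Theorems \ref{th:comp} and \ref{th:par}.
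\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fred}]
The parameter $r$ only shifts $\alpha$, so we take $r=0$. Write $PQ=I-R$ and $QP=I-R'$ with $R,R'\in\calR$. By Lemma \ref{lem:sob}, $Q$ is a bounded inverse of $P$ modulo compact operators, so $P$ is Fredholm. For any tempered distribution $u$ we have $u=QPu+R'u$ with $R'u\in\Cd^\infty(M)$. This gives the regularity statement and shows that $\ker P\subset\Cd^\infty(M)$. A continuous functional annihilating the range of $P$ is a tempered distribution $u$ with $P^*u=0$, and then $u=R^*u\in\Cd^\infty(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:res}]
We take $\nu=\dvol_g$ and regard forms as sections of $\Lambda\,{}^\bfa T^*M$. In a chart, $g=\sum g_{ij}\,dX_i\,dX_j$ with $(g_{ij})$ smooth and positive definite up to $x=0$. In the frame given by wedge products of the $dX_i$, the coefficients of $\Delta_g$ are universal smooth functions of the $g_{ij}$ and their $X$-derivatives. So $\Delta_g$ is an $\bfa$-differential operator, and it is elliptic with principal symbol $|\xi|_g^2$.

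By \eqref{eq:frame}, at $x=0$ all the $\del_{X_j}$ vanish except the $\del_w$, which are tangent to the boundary. Hence $N(\Delta_g)_b$ is the Hodge Laplacian of the translation invariant metric $\sum g_{ij}(0,b,w)\,dX_i\,dX_j$ on $\sfN_b\times F_b$. Its Fourier transform is
\[
(d_\mu+d_\mu^*)^2,\qquad d_\mu=d+i(\mu\cdot dv)\wedge{},
\]
acting on translation invariant forms. This is an elliptic, formally selfadjoint, nonnegative operator on the closed manifold $F_b$. After subtracting $\lambda$ it is therefore invertible from $H^{s+2}$ to $H^s$ for all $s$. By Lemma \ref{lem:full}, $P=\Delta_g-\lambda$ is fully elliptic.

By Theorem \ref{th:fred}, $P:H^2_\bfa\to L^2$ is Fredholm, and the solutions of $Pu=0$ and of $P^*u=0$ are flat. For flat $u$ we may integrate by parts, and $\langle\Delta_gu,u\rangle=\|du\|^2+\|d^*u\|^2\ge0$. So both kernels vanish and $P$ has a bounded inverse $G$. In particular $\Delta_g$ is selfadjoint on $H^2_\bfa$, and $G$ is its resolvent.

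With $Q$, $R$ and $R'$ as above, we have $G=Q+GR$ and $G=Q+R'G$. Hence
\[
G=Q+QR+R'GR .
\]
The kernel of the last term is $\int K_{R'}(q,\cdot)\,G\bigl(K_R(\cdot,q')\bigr)\,\nu$. It is smooth and flat on $M^2$ because $G$ is bounded on $L^2$. Thus $G\in Q+\calR\subset\Psi^{-2}_\bfa$.
\end{proof}

\section{Appendix: Any number of fibrations}

Consider a tower $\del M=B_h\to\dots\to B_0$ with $h\ge1$ and positive integer orders $a_1,\dots,a_h$, as in the appendix of \cite{GH}. Put $A_i=a_{i+1}+\dots+a_h$, so that $A_h=0$, and put $a=e_0=A_0$. Give the coordinates on $B_0$ the weight $e_j=A_0$, and give the fibre coordinates of $B_i\to B_{i-1}$ the weight $e_j=A_i$. Define $X$ by \eqref{eq:X}. The double space is obtained from $M^2_x$ by blowing up, for $i=1,\dots,h$ in turn, the boundary of the fibre diagonal over $[0,1)\times B_{i-1}$ to order $a_i$.

After $i$ of these blowups, $q$ and the functions $x^{\min(e_j,A_i)}V_j$ are coordinates away from the older faces. For $i=0$ this was seen in the proof of Proposition \ref{prop:local}. For the inductive step, the next fibre diagonal is the zero set of those of the functions that have $e_j\ge A_i$, and the next blowup divides exactly these by $x^{a_{i+1}}$.

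So just before the last blowup the coordinates are $(q,x^{a_h}v,V_w)$, where $w$ is the fibre coordinate of $B_h\to B_{h-1}$. This is all that the proof of Proposition \ref{prop:local} uses about the earlier blowups. The other arguments apply with $a_h$ and $B_{h-1}$ in place of $a_2$ and $B_1$. Hence Theorems \ref{th:calc}--\ref{th:fred} hold for every $h\ge1$.

\end{document}
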